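\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Capa}{Cap}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exmp}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp survival criteria for the firework process]
{Sharp survival criteria for the firework process\\ on general trees and on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the firework process, a rumor process in which each informed station transmits a signal down a rooted tree up to a random distance. On Galton-Watson trees with a random number of stations at each vertex we give a necessary and sufficient condition for survival, with no moment assumptions and including the critical case, and we identify the environments in which survival is possible. The critical mean offspring $m_c$ is the same as for the reverse firework process. On an arbitrary tree, the process survives if the branching number exceeds $m_c$ and dies out if it is smaller. For the borderline trees, when $m_c>1$, we determine exactly which laws of the radii admit a capacity criterion, and for these laws we compute the probability of survival up to constants. The criterion coincides with that of Bernoulli percolation if and only if an explicit exponential moment is finite.
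\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rumor processes describe how a signal spreads through a network of stations with random operating radii. The \emph{firework} and \emph{reverse firework} processes were introduced on $\N$ by Junior, Machado and Zuluaga \cite{JMZ1}. Bertacchi and Zucca \cite{BZ} studied them in a random environment, consisting of a Galton-Watson tree (GW-tree) and a random number of stations at each vertex. The basic problem is to decide when the signal travels forever with positive probability.

Let $T$ be a locally finite tree with root $o$. Each vertex $v$ carries $N_v$ stations with radii $R_{v,1},\dots,R_{v,N_v}\in[0,\infty)$. All these variables are independent, with $N_v\sim N$ and $R_{v,i}\sim R$. Let $X_v\sim X$ be the integer part of the largest radius at $v$, with $X_v=0$ if $N_v=0$. Initially only the root is active. In the firework process an active vertex $u$ activates all its descendants within distance $X_u$. In the reverse firework process a vertex $v$ becomes active if it has an active ancestor within distance $X_v$. A process \emph{survives} if infinitely many vertices are activated.

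On a GW-tree with mean offspring $m>1$, survival of the reverse process is characterized in \cite[Theorem 5.4]{BZ}. The condition amounts to
\begin{equation}\label{eq:main}
\phi_2(m):=\sum_{k=1}^\infty m^k\,\pr(X\ge k)\prod_{j=1}^{k-1}\pr(X<j)>1 .
\end{equation}
For the firework process, \cite[Theorem 5.2]{BZ} leaves a gap. It gives survival if $\E[m^X;X\ge1]>1$, and extinction if the number of children is bounded by some $k$ with $\E[k^X]\le 2-1/k$. With one station per vertex the model is also known as \emph{cone percolation} \cite{JMZ2}. Junior, Machado and Ravishankar \cite{JMR} obtained the extinction condition with $m$ in place of $k$, along with sufficient conditions on periodic and spherically symmetric trees.

Gallo, Garcia, Junior and Rodr\'iguez \cite{GGJR} related the process on $\N$ to a renewal sequence. Using this relation, Gallo and Rodr\'iguez \cite{GR} showed that, for geometric radii on a regular tree, the critical parameter solves $\phi_2(m)=1$; see \cite{CGR} for a related model. This is the closest earlier result to ours. Its proof combines a first moment bound with an embedded branching process. That method uses the homogeneity of the tree, and it does not decide what happens at the threshold.

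We prove that \eqref{eq:main} is necessary and sufficient for the survival of the firework process on every supercritical GW-tree, for all laws of $N$ and $R$. We deduce this from results on arbitrary trees, which are the counterpart of Lyons' theorems \cite{L90,L92} for Bernoulli percolation. The analogy is not complete. Already for geometric radii, Lyons' quadratic capacity may have to be replaced by a nonlinear one, and for some laws no capacity criterion exists.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:general} deals with general trees. Theorem~\ref{th:comparison} compares the process with Bernoulli percolation, Theorem~\ref{th:capacity} is the capacity criterion, and Corollary~\ref{cor:br} locates the threshold. Theorem~\ref{th:converse} shows that the hypothesis of the capacity criterion is necessary. Section~\ref{sec:GW} contains the characterization of survival on GW-trees (Theorem~\ref{th:GW}) and the order of the survival probability near the threshold (Proposition~\ref{pro:exponent}). The proofs and the auxiliary lemmas are collected in Section~\ref{sec:proofs}. They use the renewal structure found in \cite{GGJR}, and the idea of Pemantle and Peres \cite{PP} of extracting a flow of finite energy from a concave recursion.

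\section{Preliminaries}\label{sec:prelim}

\subsection{Trees, flows and percolation}\label{subsec:trees}

All trees are rooted and locally finite. We write $|v|$ for the distance from $o$ to $v$, and $T_n:=\{v\colon |v|=n\}$. Given $v$, the symbols $\sum_w$, $\prod_w$ and $\min_w$ range over the children $w$ of $v$. A tree is \emph{spherically symmetric} if the number of children of $v$ depends only on $|v|$.

A \emph{unit flow} is a function $\mu\colon T\to[0,1]$ with $\mu(o)=1$ and $\mu(v)=\sum_w\mu(w)$ for all $v$. The \emph{branching number} $\br(T)$ of an infinite tree is the supremum of those $t\ge1$ for which some unit flow satisfies $\sup_v t^{|v|}\mu(v)<\infty$.

For $p\in(0,1)$, let $P_p(T)$ be the probability that $o$ lies in an infinite cluster of Bernoulli bond percolation with parameter $p$. We use two theorems of Lyons. By \cite{L90}, $P_p(T)>0$ if $p\br(T)>1$, and $P_p(T)=0$ if $p\br(T)<1$. By \cite{L92},
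\begin{equation}\label{eq:lyons}
P_p(T)>0\iff \sum_v p^{-|v|}\mu(v)^2<\infty\ \text{ for some unit flow }\mu .
\end{equation}

\subsection{The annealed process and its critical value}\label{subsec:annealed}

We denote by $\theta(T)$ the probability that the firework process on $T$ survives, averaged over the numbers of stations and the radii. It depends on $N$ and $R$ only through the law of $X$. With $G_N(t):=\E[t^N]$, put $\pi_0:=1$ and, for $k\ge1$,
\[
q_k:=\pr(X\ge k)=1-G_N(\pr(R<k)),\qquad \pi_k:=\prod_{j=1}^k(1-q_j),\qquad f_k:=q_k\pi_{k-1}.
\]
Thus $\phi_2(t)=\sum_k f_kt^k$. To exclude trivial cases we assume that $0<q_1<1$. Let $\pi_\infty:=\lim_k\pi_k$ and, as in \cite[Corollary 5.5]{BZ},
\[
m_c:=\sup\{t\ge0\colon\phi_2(t)\le1\},\qquad M_c:=1/\limsup_{k\to\infty} q_k^{1/k}.
\]
Since $\phi_2(1)=1-\pi_\infty$ and $\phi_2(t)\ge q_1t$, we have $1\le m_c\le 1/q_1$. By monotone convergence $\phi_2(m_c)\le1$, so $\phi_2(t)>1$ if and only if $t>m_c$. We also use the following facts.
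\begin{itemize}
\item If $m_c>1$ then $\pi_\infty>0$. As $f_k\ge\pi_\infty q_k$, this gives $\E[m_c^X]<\infty$ and $m_c\le M_c$.
\item If $M_c>1$ then $\pi_\infty>0$, and $m_c>1$ by the continuity of $\phi_2$ at $1$.
\item If $1<m_c<M_c$ then $\phi_2(m_c)=1$ and $\sum_k kf_km_c^k<\infty$.
\end{itemize}

The letters $c,C$ denote positive finite constants that may change from line to line. Unless stated otherwise, they depend only on the law of $X$. We write $a\asymp a'$ if $ca'\le a\le Ca'$.

\section{Firework process on general trees}\label{sec:general}

Among all laws with a given critical value, the Bernoulli law has the largest probability of survival, whatever the tree.

\begin{teo}\label{th:comparison}
If $m_c>1$, then $\theta(T)\le m_c^{-1}P_{1/m_c}(T)$ for every tree $T$. Equality holds if $X\le1$ almost surely.
\end{teo}

A \emph{gauge} is a nondecreasing function $h\colon(0,\infty)\to(0,\infty)$. For a unit flow $\mu$ and $s>0$, let
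\[
\En_h(\mu,s):=\sum_{v\colon\mu(v)>0}\mu(v)\,h\big(s\,m_c^{|v|}\mu(v)\big).
\]
We call $\En_h(\mu,1)$ the \emph{$h$-energy} of $\mu$. The gauge $h(x)=x$ gives the energy in \eqref{eq:lyons} with $p=1/m_c$. When $m_c>1$, the gauge of the firework process is
\[
g(x):=x+\E\big[m_c^X\min(1,x\,m_c^X)\big].
\]
This function is increasing, concave and continuous on $[0,\infty)$, with $g(0)=0$. In particular $g(Kx)\le Kg(x)$ for $K\ge1$. The associated capacity is
\[
\Capa(T):=\sup\{s\in(0,1]\colon \En_g(\mu,s)\le1\text{ for some unit flow }\mu\},\qquad \sup\emptyset:=0 .
\]
We consider the following condition: there exist $C,\eta>0$ such that
\begin{equation}\label{eq:A}\tag{A}
g(rx)\le Cr^\eta g(x)\qquad\text{for all } r\in(0,1]\text{ and }x>0 .
\end{equation}
It is enough to check \eqref{eq:A} for small $x$, because $g(x)\asymp x$ away from $0$. Since $m_c^kq_k\le g(m_c^{-k})$, condition \eqref{eq:A} implies $M_c\ge m_c^{1+\eta}>m_c$.

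\begin{teo}\label{th:capacity}
Suppose that $m_c>1$ and that \eqref{eq:A} holds. Then, for every tree $T$,
\[
c\Capa(T)\le\theta(T)\le C\Capa(T).
\]
Moreover, $\theta(T)>0$ if and only if $T$ carries a unit flow of finite $g$-energy.
\end{teo}

Away from the threshold no hypothesis on the law is needed.

\begin{cor}\label{cor:br}
For all laws of $N$ and $R$ and every infinite tree $T$, we have $\theta(T)>0$ if $\br(T)>m_c$, and $\theta(T)=0$ if $\br(T)<m_c$.
\end{cor}

Condition \eqref{eq:A} cannot be weakened in Theorem~\ref{th:capacity}, even if one is free to choose another gauge.

\begin{teo}\label{th:converse}
Let $m_c>1$ and let $h$ be a gauge. Suppose that, for every infinite spherically symmetric tree $T$, we have $\theta(T)>0$ if and only if $T$ carries a unit flow of finite $h$-energy. Then \eqref{eq:A} holds, and $h/g$ is bounded away from $0$ and $\infty$ near $0$.
\end{teo}

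\begin{cor}\label{cor:bernoulli}
Let $m_c>1$.
\begin{enumerate}
\item If $\E[m_c^{2X}]<\infty$ then, for every tree, $\theta(T)>0$ if and only if $P_{1/m_c}(T)>0$.
\item If $\E[m_c^{2X}]=\infty$, there is a spherically symmetric tree with $\theta(T)=0$ and $P_{1/m_c}(T)>0$.
\end{enumerate}
\end{cor}

\begin{exmp}\label{ex:geometric}
Let $q_k\asymp M^{-k}$ with $M>1$. This is the case if $R$ is geometric and $\E[N]<\infty$. Then $\phi_2(M)=\infty$, so $1<m_c<M$ and $\alpha:=\ln M/\ln m_c>1$. Since $\pr(m_c^X\ge t)\asymp t^{-\alpha}$ for $t\ge1$, as $x\to0$ we have
\[
g(x)\asymp x^{\alpha-1}\ \text{ if }\alpha<2,\qquad g(x)\asymp x\ln(1/x)\ \text{ if }\alpha=2,\qquad g(x)\asymp x\ \text{ if }\alpha>2 .
\]
Thus \eqref{eq:A} holds. For $\alpha<2$ the criterion reads
\[
\theta(T)>0\iff\sum_v m_c^{(\alpha-1)|v|}\mu(v)^\alpha<\infty\ \text{ for some unit flow }\mu .
\]
One implication follows from $x^{\alpha-1}\le Cg(x)$. For the other, view $\mu$ as a probability measure on rays. The sum of $g(m_c^{|v|}\mu(v))$ is finite along $\mu$-almost every ray. Conditioning $\mu$ on this sum being at most a large constant gives a unit flow of finite $g$-energy.

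The case $\alpha<2$ does occur. If $q_k=M^{-k}$ then $\phi_2(M/2)\le1$, so $m_c\ge M/2$, and $\alpha<2$ whenever $M>4$.
\end{exmp}

\begin{rem}\label{rem:limits}
If $q_k=k^{-2}M^{-k}/2$ with $M>1$, then $m_c=M_c=M$, so \eqref{eq:A} fails and no gauge characterizes survival. When \eqref{eq:A} fails, or when $m_c=1$, we do not give a complete classification of the trees with $\br(T)=m_c$. On these trees Theorem~\ref{th:comparison} still gives a necessary condition if $m_c>1$. Finite $g$-energy is still sufficient if $1<m_c<M_c$, by Lemma~\ref{lem:sufficient}.
\end{rem}

\section{Firework and reverse firework processes on Galton-Watson trees}\label{sec:GW}

Now let $T$ be a GW-tree with mean offspring $m\in(1,\infty]$, independent of the stations, and put $\phi_2(\infty):=\infty$. The \emph{environment} is the pair $(T,\{N_v\}_{v\in T})$.

For either process, call a vertex \emph{accessible} if, given the environment, it is activated with positive probability. Call the environment \emph{admissible} if it has infinitely many accessible vertices. In a non-admissible environment the process dies out almost surely.

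Admissibility is a combinatorial property. Let $K:=\sup\{k\in\N\colon\pr(R\ge k)>0\}\le\infty$. A vertex $v$ is accessible if and only if there is a chain of successive descendants $o=v_0,\dots,v_k=v$, with consecutive distances at most $K$, such that $v_0,\dots,v_{k-1}$ carry stations. For the reverse process, it is $v_1,\dots,v_k$ that must carry stations. In particular, if $R$ is unbounded or $\pr(N=0)=0$, then up to a null set admissibility means that $T$ is infinite and, for the firework process, that $N_o\ge1$.

\begin{teo}\label{th:GW}
The following statements hold for both the firework and the reverse firework process.
\begin{enumerate}
\item If $\phi_2(m)\le1$, that is, if $m\le m_c$, then the process dies out almost surely in almost every environment.
\item If $\phi_2(m)>1$, then the environment is admissible with positive probability, and the process survives with positive probability in almost every admissible environment.
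\end{enumerate}
\end{teo}

For the firework process this closes the gap in \cite[Theorem 5.2]{BZ}. For the reverse process the threshold is that of \cite[Theorem 5.4]{BZ}, and only the description of the environments when $\pr(N=0)>0$ is new. In that case \cite[Example 5.8]{BZ} shows that empty vertices may block the signal. By Theorem~\ref{th:GW}(2), this is the only obstruction.

\begin{pro}\label{pro:exponent}
Let $1<m_c<M_c$. Suppose that the offspring law has mean $m>m_c$ and second moment at most $\sigma<\infty$. Then the annealed survival probability $\bar\theta:=\E[\theta(T)]$ of the firework process satisfies
\[
g(\bar\theta)\asymp m-m_c ,
\]
with constants depending only on $\sigma$ and on the law of $X$.
\end{pro}

For the laws of Example~\ref{ex:geometric}, the order of $\bar\theta$ as $m\downarrow m_c$ with $\sigma$ fixed is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
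\begin{tabular}{c|c|c}
$1<\alpha<2$ & $\alpha=2$ & $\alpha>2$\\ \hline
$(m-m_c)^{1/(\alpha-1)}$ & $(m-m_c)/|\ln(m-m_c)|$ & $m-m_c$
\end{tabular}
\end{center}

\begin{exmp}
On the binary tree, let $N=1$ and $\pr(R=2)=p=1-\pr(R=0)$. The conditions of \cite{BZ} give extinction for $p\le1/6$ and survival for $p>1/4$. Here $\phi_2(2)=6p-4p^2$, so survival has positive probability if and only if $p>(3-\sqrt5)/4$.
\end{exmp}

\section{Proofs}\label{sec:proofs}

Throughout this section we write $\lambda:=m_c$. On a fixed tree $T$ we use two notions of \emph{good} vertex.
\begin{enumerate}[(a)]
\item \emph{Infinite horizon.} A vertex is good if the firework process started from it survives. Every vertex is called \emph{inner}.
\item \emph{Horizon $n$ with weights $\{\beta_v\}_{v\in T_n}$.} The vertices beyond level $n$ are discarded. Each $v\in T_n$ is good with probability $\beta_v$, independently of everything else. A vertex with $|v|<n$ is called inner, and it is good if the process started from it activates a good vertex of $T_n$.
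\end{enumerate}
The setting is \emph{standard} in case (a), and in case (b) when all the weights equal $1$.

Whether $v$ is good depends only on the variables attached to the subtree of $v$. An inner vertex $v$ is good if and only if it has a good strict descendant within distance $X_v$. Let $D_v\in\N\cup\{\infty\}$ be the distance from $v$ to the nearest good vertex of its subtree, and put
\[
a_v(j):=\pr(D_v\le j),\qquad \theta_v:=a_v(0)=\pr(v\text{ is good}).
\]
For inner $v$ let $D_v':=\min_wD_w$, where $\min\emptyset:=\infty$. The variables $D_w$ and $X_v$ are independent, and
\begin{equation}\label{eq:D}
D_v=\begin{cases}0&\text{if }X_v\ge D_v'+1,\\ D_v'+1&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $\lambda>1$. We test \eqref{eq:D} against the function
\[
H(0):=1,\qquad H(j):=\frac1{\pi_j}\sum_{k>j}f_k\lambda^{k-j}\quad(j\ge1),\qquad H(\infty):=0 .
\]

\begin{lem}\label{lem:Y}
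Let $\lambda>1$. There is an $\N$-valued random variable $Y$ with $\pr(Y\ge j)=H(j)$. Take $Y$ independent of everything else and put $x_v:=\E[a_v(Y)]$. Then $\theta_v\le x_v\le1$ and, for inner $v$,
\begin{equation}\label{eq:rec}
\lambda x_v\le 1-\E\Big[\prod_w\big(1-a_w(Y)\big)\Big]\le 1-\prod_w(1-x_w)\le\sum_wx_w .
\end{equation}
The first inequality in \eqref{eq:rec} is an equality if $\phi_2(\lambda)=1$.
\end{lem}

\begin{proof}
The definition of $H$ gives
\begin{equation}\label{eq:H}
q_{j+1}+(1-q_{j+1})H(j+1)=\begin{cases}H(j)/\lambda&\text{if }j\ge1,\\ \phi_2(\lambda)/\lambda\le H(0)/\lambda&\text{if }j=0.\end{cases}
\end{equation}
By induction $H\le1$. Hence the left side of \eqref{eq:H} is at least $H(j+1)$, so $H(j+1)\le H(j)/\lambda$. Thus $H$ decreases to $0$ and $Y$ exists.

Clearly $\theta_v\le x_v=\pr(D_v\le Y)=\E[H(D_v)]$. By \eqref{eq:D} and \eqref{eq:H},
\[
\lambda\,\E[H(D_v)]\le\E[H(D_v')]=\pr(D_v'\le Y),
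\]
with equality if $\phi_2(\lambda)=1$. Conditioning on $Y$ gives the first inequality in \eqref{eq:rec}. The second is Chebyshev's association inequality, applied to the nonnegative nonincreasing functions $1-a_w(\cdot)$. The third is the union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Use the standard setting with horizon $n$. Separately, declare each vertex open with probability $1/\lambda$, independently. Let $p_v$ be the probability that there is a descending path from $v$ to $T_n$ whose inner vertices are all open. Then $p_v=1$ on $T_n$, and $\lambda p_v=1-\prod_w(1-p_w)$ for inner $v$. By \eqref{eq:rec} and backward induction, $\theta_o\le x_o\le p_o$.

As $n\to\infty$, we have $\theta_o\to\theta(T)$ and $p_o\to\lambda^{-1}P_{1/\lambda}(T)$. If $X\le1$ then $\lambda=1/q_1$, and taking the open vertices to be those with $X_v=1$ shows that $\theta_o=p_o$.
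\end{proof}

In the next four lemmas we assume that $1<\lambda<M_c$. Our aim is to estimate the loss $\sum_wx_w-\lambda x_v$ from both sides.

\begin{lem}\label{lem:profile}
We have $\E[\lambda^Y]<\infty$, $a_v(j)\le C\lambda^j\theta_v$ and $x_v\le C\theta_v$. In the standard setting we also have $a_v(j)\ge c\,(1-e^{-\lambda^jx_v})$.
\end{lem}

\begin{proof}
First, $\E[\lambda^Y]\le\sum_j\lambda^jH(j)\le1+\pi_\infty^{-1}\sum_kkf_k\lambda^k<\infty$.

Let $u_j$ be the probability that the process on $\N$ activates $j$. The nearest vertex to the left of $j$ whose radius covers $j$ is $j-k$ with probability $f_k$. On this event, $j$ is activated if and only if $j-k$ is. Hence $u_0=1$ and $u_j=\sum_{k=1}^jf_ku_{j-k}$, which is the renewal identity of \cite[Lemma 1]{GGJR}. The sequence $\{f_k\lambda^k\}$ is a probability distribution with finite mean, and $f_1>0$. By the renewal theorem, $\lambda^ju_j$ has a positive limit. As $u_j>0$, we get $u_j\ge c\lambda^{-j}$ for all $j$.

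On the event $\{D_v\le j\}$, consider the good vertices of the subtree of $v$ within distance $j$ of $v$. Select the farthest one, breaking ties by a fixed order. The event that a given vertex $u$ at distance $i$ is selected depends only on variables at distance at least $i$ from $v$. Independently of this event, the process started from $v$ activates $u$ with probability $u_i\ge c\lambda^{-j}$, and then $v$ is good. Hence $\theta_v\ge c\lambda^{-j}a_v(j)$, and so $x_v\le C\theta_v\E[\lambda^Y]$.

Now assume the standard setting. If $|v|+j$ exceeds the horizon, then $a_v(j)=1$ or $x_v=0$, and the last claim is trivial. Otherwise, let $u$ range over the descendants of $v$ at distance $j$. By \eqref{eq:rec},
\[
\sum_u\theta_u\ge c\sum_ux_u\ge c\lambda^jx_v .
\]
These vertices are good independently of each other, so $a_v(j)\ge1-e^{-c\lambda^jx_v}\ge c\,(1-e^{-\lambda^jx_v})$.
\end{proof}

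Let $F(t):=t-1+e^{-t}$. This function is increasing on $[0,\infty)$, and $\frac13\min(t,t^2)\le F(t)\le\min(t,t^2)$. Define
\[
\psi(x):=\E[F(x\lambda^Y)],\qquad \Delta(x):=\psi(\lambda x)/\lambda-\psi(x).
\]
Then $\psi$ is increasing and $\psi(x)\le Cx$. By dominated convergence, $\psi(x)/x\to0$ as $x\to0$.

\begin{lem}\label{lem:Delta}
For all $x\ge0$ we have $\Delta(x)\asymp\E[\min(1,x^2\lambda^{2Y})]$ and $\Delta(x)\le xg(x)$. For $x\le1$ we have $\Delta(x)\ge cxg(x)$.
\end{lem}

\begin{proof}
The function $F(\lambda t)/\lambda-F(t)$ is continuous and positive for $t>0$. It is asymptotic to $(\lambda-1)t^2/2$ at $0$, and it tends to $1-1/\lambda$ at infinity. This proves the first claim, and shows that $\Delta(x)\ge cx^2$ for $x\le1$.

Let $W:=\max(X,Y)$. By \eqref{eq:H}, $\pr(W\ge j+1)=\pr(Y\ge j)/\lambda$ for all $j\ge0$. Hence $\E[F(x\lambda^W)]=(1-1/\lambda)F(x)+\psi(\lambda x)/\lambda$, that is,
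\[
\Delta(x)+(1-1/\lambda)F(x)=\E\big[F(x\lambda^W)-F(x\lambda^Y)\big].
\]
The right side is at most $\E[F(x\lambda^X)]\le xg(x)$. It is at least
\[
\pr(Y=0)\big(\E[F(x\lambda^X)]-F(x)\big)\ge\pr(Y=0)\big(\tfrac13xg(x)-\tfrac43x^2\big).
\]
Since $\pr(Y=0)\ge1-1/\lambda$, we obtain $xg(x)\le C(\Delta(x)+x^2)\le C\Delta(x)$ for $x\le1$.
\end{proof}

\begin{lem}\label{lem:loss}
Let $v$ be an inner vertex.
\begin{enumerate}
\item If $\xi_w\ge x_w$ for every child $w$ of $v$, then
\[
\sum_wx_w-\lambda x_v\le C\Big(\psi\Big(\sum_w\xi_w\Big)-\sum_w\psi(\xi_w)\Big).
\]
\item There is a constant $\kappa>0$ such that, in the standard setting, the numbers $z_u:=x_u+\kappa\psi(x_u)$ satisfy $\theta_u\le z_u\le C\theta_u$ and
\begin{equation}\label{eq:gain}
\sum_wz_w\ge\lambda z_v\big(1+cg(z_v)\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For a finite family $\mathbf a=(a_w)$ in $[0,1]$, let $S$ be the number of successes in independent trials with success probabilities $a_w$. Put
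\[
\Lambda(\mathbf a):=\E[(S-1)^+]=\sum_wa_w-1+\prod_w(1-a_w).
\]
The function $\Lambda$ is nondecreasing in each variable. Moreover $\Lambda(r\mathbf a)\ge r^2\Lambda(\mathbf a)$ for $r\in[0,1]$. To see this, retain each success with probability $r$, and count the retained successes after the first success only when the first one is retained as well.

Lemma~\ref{lem:Y} gives
\[
\sum_wx_w-\lambda x_v=\E\big[\Lambda\big((a_w(Y))_w\big)\big].
\]
A direct computation gives, for any $\xi_w\ge0$,
\[
\psi\Big(\sum_w\xi_w\Big)-\sum_w\psi(\xi_w)=\E\big[\Lambda\big((1-e^{-\lambda^Y\xi_w})_w\big)\big].
\]
If $\xi_w\ge x_w$, then $a_w(j)\le\min(1,C\lambda^j\xi_w)\le C(1-e^{-\lambda^j\xi_w})$ by Lemma~\ref{lem:profile}. The two properties of $\Lambda$ now yield (1).

In the standard setting, the lower bound in Lemma~\ref{lem:profile} yields in the same way a constant $\kappa>0$ such that
\[
\sum_wx_w-\lambda x_v\ge\kappa\Big(\psi\Big(\sum_wx_w\Big)-\sum_w\psi(x_w)\Big).
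\]
Since $\sum_wx_w\ge\lambda x_v$, it follows that
\[
\sum_wz_w\ge\lambda x_v+\kappa\psi(\lambda x_v)=\lambda\big(z_v+\kappa\Delta(x_v)\big).
\]
Finally, $\theta_u\le x_u\le z_u\le Cx_u\le C\theta_u$. By Lemma~\ref{lem:Delta}, $\Delta(x_v)\ge cx_vg(x_v)\ge cz_vg(z_v)$.
\end{proof}

\begin{lem}\label{lem:sufficient}
There is a constant $\varepsilon_0\in(0,1)$ with the following property. If $\mu$ is a unit flow, $0<s\le\varepsilon_0$ and $\En_g(\mu,s)\le\varepsilon_0$, then $\theta(T)\ge cs$. In particular, $\theta(T)>0$ if $T$ carries a unit flow of finite $g$-energy.
\end{lem}

\begin{proof}
Put $\xi_v:=s\lambda^{|v|}\mu(v)$, so that $\sum_w\xi_w=\lambda\xi_v$. Use horizon $n$ with weights $\beta_v:=\min(1,\xi_v)$. On $T_n$ we have $x_v=\beta_v\le\xi_v$, so $x_v\le\xi_v$ at all levels by \eqref{eq:rec}. For inner $v$, Lemma~\ref{lem:loss}(1) gives
\[
\sum_wx_w-\lambda x_v\le C\Big(\lambda\Delta(\xi_v)+\lambda\psi(\xi_v)-\sum_w\psi(\xi_w)\Big).
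\]
Multiply by $\lambda^{-|v|-1}$ and sum over the inner vertices. The sums telescope, and $\lambda^{-|v|}\Delta(\xi_v)\le s\mu(v)g(\xi_v)$ by Lemma~\ref{lem:Delta}. Therefore
\[
\lambda^{-n}\sum_{v\in T_n}\beta_v-x_o\le C\big(s\,\En_g(\mu,s)+\psi(s)\big).
\]
Since $\beta_v\ge\xi_v-\xi_v^2\ge\xi_v-\xi_vg(\xi_v)$, the first term on the left is at least $s-s\,\En_g(\mu,s)$. Hence $x_o\ge s/2$ if $\varepsilon_0$ is small enough.

The process thus reaches level $n$ with probability at least $\theta_o\ge cx_o\ge cs$, uniformly in $n$. This proves the first claim. For the second, if $\En_g(\mu,1)<\infty$ then $\En_g(\mu,s)\to0$ as $s\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:capacity}]
Recall that \eqref{eq:A} implies $\lambda<M_c$. Suppose that $s\le1$ and $\En_g(\mu,s)\le1$. By \eqref{eq:A}, there is a constant $r\in(0,\varepsilon_0]$ such that $\En_g(\mu,rs)\le\varepsilon_0$. Lemma~\ref{lem:sufficient} gives $\theta(T)\ge cs$, and so $\theta(T)\ge c\Capa(T)$.

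For the upper bound, assume that $\theta(T)>0$ and use the infinite horizon. Following \cite{PP}, we split a flow in proportion to the solution of the recursion:
\[
\mu(o):=1,\qquad \mu(u):=\mu(v)\,\frac{z_u}{\sum_wz_w}\quad\text{if $u$ is a child of $v$ and $\mu(v)>0$}.
\]
We set $\mu(u):=0$ if $\mu(v)=0$. By \eqref{eq:gain} and induction, $\mu(v)>0$ implies $z_v>0$ and $\sum_wz_w>0$. Hence $\mu$ is a well-defined unit flow. In the rest of the proof we consider only vertices of its support.

Let $r_v:=z_o\lambda^{|v|}\mu(v)/z_v$. Then $r_o=1$, and \eqref{eq:gain} gives $r_w\le r_v/(1+cg(z_v))$ for each child $w$ of $v$. Thus $r_v\le1$. Since $g(z_v)\le C$, we also get
\[
r_v^\eta\,g(z_v)\le C(r_v^\eta-r_w^\eta).
\]
For $t\in(0,1]$, condition \eqref{eq:A} now yields
\[
\mu(v)\,g\big(tz_o\lambda^{|v|}\mu(v)\big)=\mu(v)\,g(tr_vz_v)\le Ct^\eta\Big(\mu(v)r_v^\eta-\sum_w\mu(w)r_w^\eta\Big).
\]
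Summing over $v$, we obtain $\En_g(\mu,tz_o)\le Ct^\eta$. Choose a constant $t$ so small that $Ct^\eta\le1$ and $tz_o\le1$. Then $\Capa(T)\ge tz_o\ge t\,\theta(T)$.

This flow has finite $g$-energy, because $\En_g(\mu,1)\le\En_g(\mu,s)/s$ for $s\le1$. Together with Lemma~\ref{lem:sufficient}, this proves the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:br}]
If $\br(T)<\lambda$, then $\lambda>1$ and $P_{1/\lambda}(T)=0$, so Theorem~\ref{th:comparison} applies.

If $\br(T)>\lambda$, choose $t>\lambda$ and a unit flow $\mu$ with $\sup_vt^{|v|}\mu(v)<\infty$. Since $\phi_2(t)>1$, there is $L$ with $\sum_{k\le L}f_kt^k>1$. The truncated radius $\min(X,L)$ therefore has a critical value $\lambda_L\in(1,t)$. Its gauge is comparable to $x$, so it satisfies \eqref{eq:A}. Moreover $\sum_v\lambda_L^{|v|}\mu(v)^2<\infty$. By Theorem~\ref{th:capacity} the truncated process survives with positive probability, and hence so does the original one.
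\end{proof}

We turn to Theorem~\ref{th:converse}, and assume only that $\lambda>1$. For an infinite spherically symmetric tree, put $y_n:=\lambda^n/|T_n|$. The uniform flow has $h$-energy $\sum_nh(y_n)$. Every unit flow has $h$-energy at least $\frac12\sum_nh(y_n/2)$, because the vertices of $T_n$ with $\mu(v)\ge1/(2|T_n|)$ carry at least half of the flow.

Let $b:=\lceil\lambda\rceil$. A \emph{block} is a finite spherically symmetric tree $B$, of height $\ell(B)\ge1$, such that
\[
b^{-1}\le|B_i|\lambda^{-i}\le b\qquad\text{for }0\le i\le\ell(B).
\]
Let $\omega(B)>0$ be the probability that the process on $B$ reaches the last level.

\begin{lem}\label{lem:blocks}
Let $\lambda>1$ and let $h$ be a gauge. Below, $T$ ranges over the infinite spherically symmetric trees.
\begin{enumerate}
\item Suppose that $\sum_nh(y_n)<\infty$ implies $\theta(T)>0$. Then there is $K\ge1$ such that $\ell(B)\,h(K\omega(B))\ge1/K$ for every block $B$.
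\item Suppose that $\theta(T)>0$ implies $\sum_nh(y_n/2)<\infty$. Then for every $\varepsilon>0$ there is $K'\ge1$ such that $\ell(B)\,h(\omega(B)/K')\le\varepsilon$ for every block $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Given blocks $B^i$ and positive numbers $t_i\to0$, we build a spherically symmetric tree in stages, starting from the root alone. Suppose that the tree has been built up to level $n-1$. Choose an index $i$ with $t_i\le\lambda y_{n-1}$. Give each vertex of level $n-1$ exactly $k:=\lceil\lambda y_{n-1}/t_i\rceil$ children, and make each of them the root of a copy of $B^i$. Then $y_n\in[t_i/2,t_i]$, and
\begin{equation}\label{eq:stage}
t_i/(2b)\le y_l\le bt_i\qquad\text{for }n\le l\le n+\ell(B^i).
\end{equation}
Note that $n$ and $y_{n-1}$ are determined by the earlier stages, while $i$ may be taken as large as we wish.

(1) If the conclusion fails, there are blocks with $\ell(B^i)\,h(bi\,\omega(B^i))<1/i$. Put $t_i:=i\,\omega(B^i)$. Then $h(bt_i)\to0$, so $t_i\to0$. At stage $j$ choose $i$ so large that $2(n+1)\lambda^n/i\le2^{-j}$. By \eqref{eq:stage}, this stage contributes at most $2/i\le2^{-j}$ to $\sum_lh(y_l)$. Hence the series converges.

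Suppose that the process reaches the last level of stage $j$. In a chain of activations leading there, let $u$ be the last vertex with $|u|\le n$. Let $v\in T_n$ be the ancestor of the end of the chain, so that $u$ is $v$ or an ancestor of $v$. Then the process on the copy of $B^i$ rooted at $v$, with $X_v$ replaced by $X_u$, reaches the last level. For each of the $(n+1)|T_n|$ possible pairs $(u,v)$, this event has probability $\omega(B^i)$. Therefore
\[
\theta(T)\le(n+1)|T_n|\,\omega(B^i)\le2(n+1)\lambda^n\omega(B^i)/t_i\le2^{-j}.
\]
Since $j$ is arbitrary, $\theta(T)=0$. This contradicts the hypothesis.

(2) If the conclusion fails, there are $\varepsilon>0$ and blocks with $\ell(B^i)\,h\big(\omega(B^i)/(4bi)\big)>\varepsilon$. Put $t_i:=\omega(B^i)/i$. By \eqref{eq:stage}, every stage contributes at least $\varepsilon$ to $\sum_lh(y_l/2)$, so the series diverges. At each stage choose $i\ge2/(q_1\lambda y_{n-1})$. This ensures that $k\,\omega(B^i)\ge2/q_1$.

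Use the standard setting, with the horizon at the end of some stage. We claim that $\theta_v\ge q_1/2$ at the root and on the last level of every stage up to the horizon. This is clear at the horizon. Suppose that it holds on the last level of a stage. The root of each block of that stage is then good with probability at least $\omega(B^i)q_1/2$, independently of the other roots. So a parent of $k$ such roots is good with probability at least
\[
q_1\big(1-e^{-k\omega(B^i)q_1/2}\big)\ge q_1(1-e^{-1})\ge q_1/2 .
\]
The claim follows by backward induction. Letting the horizon tend to infinity gives $\theta(T)\ge q_1/2$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
In this proof the constants may also depend on $h$. Both parts of Lemma~\ref{lem:blocks} apply to $h$. Take $K$ from (1), and $K'$ from (2) with $\varepsilon=1/(3K)$. If $B,B'$ are blocks with $\ell(B')\le2\ell(B)$, then
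\[
h(K\omega(B'))\ge\frac1{2K\ell(B)}>\frac1{3K\ell(B)}\ge h(\omega(B)/K').
\]
Since $h$ is nondecreasing, there is $c_0\in(0,1)$ such that
\begin{equation}\label{eq:doubling}
\omega(B')\ge c_0\,\omega(B)\qquad\text{whenever }\ell(B')\le2\ell(B).
\end{equation}

Let $T^*$ be the spherically symmetric tree with $|T^*_n|=b^{\lceil n\log_b\lambda\rceil}$. Then $\lambda^n\le|T_n^*|\le b\lambda^n$, so the subtree of any vertex, cut at any positive height, is a block. Let $\omega_n$ be the probability that the process on $T^*$ reaches level $n$. This sequence is nonincreasing, and $\omega_{2n}\ge c_0\omega_n$. Hence, for some $\gamma>0$,
\begin{equation}\label{eq:poly}
\omega_n\ge cn^{-\gamma}\qquad(n\ge1).
\end{equation}

\emph{Step 1: $\lambda<M_c$.} This is clear if $X$ is bounded, so assume that $q_k>0$ for all $k$. Fix $L\ge1$ and put
\[
\varepsilon_L:=f_{L+1}\lambda^{L+1}\in(0,1),\qquad r:=\lceil L\ln\lambda/\varepsilon_L\rceil,\qquad n:=rL .
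\]
Use the standard setting on $T^*$ with horizon $n$.

For inner $v$ we have $\pr(D_v'=j)\le\sum_w\pr(D_w=j)$. By \eqref{eq:D}, we also have $\pr(D_v=j)=(1-q_j)\pr(D_v'=j-1)$ for $j\ge1$. By induction, for $1\le k\le n-|v|$,
\[
\pr(D_v'=k-1)\le\pi_{k-1}\sum_u\theta_u,
\]
where $u$ ranges over the descendants of $v$ at distance $k$. Moreover,
\[
\theta_v\le\sum_{k\le L}q_k\pr(D_v'=k-1)+q_{L+1}.
\]
Put $s_i:=\lambda^{-i}\sum_{|v|=i}\theta_v\le b$. Since $\phi_2(\lambda)\le1$, for $i\le n-L$ we get
\[
s_i\le\sum_{k=1}^Lf_k\lambda^ks_{i+k}+bq_{L+1}\le(1-\varepsilon_L)\max_{1\le k\le L}s_{i+k}+bq_{L+1}.
\]
Iterating $r$ times and using $\varepsilon_L\ge\pi_\infty q_{L+1}\lambda^{L+1}$, we obtain
\[
\omega_n=s_0\le b(1-\varepsilon_L)^r+bq_{L+1}/\varepsilon_L\le C\lambda^{-L}.
\]
Since $n\le CL^2/\varepsilon_L$, comparison with \eqref{eq:poly} gives $\varepsilon_L\le CL^2\lambda^{-L/\gamma}$. This holds for all $L$, so $M_c\ge\lambda^{1+1/\gamma}>\lambda$.

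\emph{Step 2: $g(\omega_{2n})\asymp1/n$.} By Step 1 and Lemma~\ref{lem:sufficient}, we may apply Lemma~\ref{lem:blocks}(1) to the gauge $g$. This gives $g(\omega_{2n})\ge c/n$.

For the upper bound, use the standard setting on $T^*$ with horizon $2n$. By symmetry $z_v$ depends only on $|v|$. Put $\zeta_i:=\lambda^{-i}\sum_{|v|=i}z_v$, so that $z_v\le\zeta_{|v|}\le bz_v$. By \eqref{eq:gain},
\[
\zeta_{i+1}\ge\zeta_i\big(1+cg(\zeta_i)\big)\qquad(i<2n).
\]
As $\zeta_0\ge\omega_{2n}$, it follows that $\zeta_n\ge cn\,\omega_{2n}\,g(\omega_{2n})$. On the other hand, if $|v|=n$ then $\theta_v=\omega(B)$ for a block $B$ of height $n$. By \eqref{eq:doubling}, $\zeta_n\le C\theta_v\le C\omega_{2n}$. Hence $g(\omega_{2n})\le C/n$.

\emph{Step 3: conclusion.} Put $\tau_i:=\omega_{2^i}$ for $i\ge1$. We have shown that
\[
c_0\tau_i\le\tau_{i+1}\le\tau_i,\qquad g(\tau_i)\asymp2^{-i}.
\]
In particular $\tau_i\to0$. Define $\eta$ by $c_0^\eta=1/2$. If $x\in(\tau_{i+1},\tau_i]$ and $r\in(c_0^{j+1},c_0^j]$ with $j\ge0$, then $rx\le\tau_{i+j}$. Therefore
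\[
g(rx)\le C2^{-i-j}\le Cr^\eta g(x).
\]
This proves \eqref{eq:A} for small $x$, and hence for all $x$.

By the choice of $K$ and $K'$, we have $h(\tau_i/K')\le C2^{-i}$ and $h(K\tau_i)\ge c2^{-i}$. Let $x$ be small. Choosing $i$ with $\tau_{i+1}<K'x\le\tau_i$ gives
\[
h(x)\le C2^{-i}\le Cg(K'x)\le Cg(x).
\]
Choosing $i$ with $\tau_{i+1}<x/K\le\tau_i$ gives $h(x)\ge c2^{-i}\ge cg(x/K)\ge cg(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bernoulli}]
As $x\downarrow0$, the ratio $g(x)/x\ge1$ increases to $1+\E[\lambda^{2X}]$. If this limit is finite, then $g(x)\asymp x$, and (1) follows from Theorem~\ref{th:capacity} and \eqref{eq:lyons}.

If the limit is infinite, apply Theorem~\ref{th:converse} with $h(x)=x$. By \eqref{eq:lyons}, there is a spherically symmetric tree for which exactly one of $\theta(T)$ and $P_{1/\lambda}(T)$ is positive. By Theorem~\ref{th:comparison} it is the latter.
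\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GW}]
We first show that the annealed probability of survival is positive if and only if $m>\lambda$.

Consider the firework process. The annealed cluster of the root in Bernoulli percolation with parameter $p<1$ is a GW-tree with mean offspring $pm$, in which a vertex is childless with positive probability. If $m\le\lambda$, then $\lambda>1$ and $P_{1/\lambda}(T)=0$ almost surely. By Theorem~\ref{th:comparison}, $\theta(T)=0$ almost surely. If $m>\lambda$, take $p\in(1/m,1/\lambda)$. The event $\{P_p(T)>0\}$ has positive probability. On this event $\br(T)\ge1/p>\lambda$, so $\theta(T)>0$ by Corollary~\ref{cor:br}.

For the reverse process we recall the argument of \cite{BZ}. Join each active vertex to its nearest active strict ancestor. This produces a Galton-Watson process, possibly with infinite offspring. A vertex of level $k$ is joined to the root with probability $f_k$, so the mean offspring is $\phi_2(m)$. The offspring is at least $2$ with positive probability. Hence survival has positive probability if and only if $\phi_2(m)>1$.

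Statement (1) now follows from Fubini's theorem. To prove (2), let $G$ be the set of environments in which survival has positive probability. We have shown that $\pr(G)>0$, and every environment in $G$ is admissible.

Let $\mathcal F_n$ be generated by the tree up to level $n$ and by the numbers $N_v$ with $|v|<n$. For the reverse process use $|v|\le n$ instead. The set of accessible vertices of level $n$ is $\mathcal F_n$-measurable. Suppose that it is nonempty, and let $v$ be its first element in a fixed order. Given $\mathcal F_n$, the environment in the subtree of $v$ belongs to $G$ with probability $\pr(G)$. For the reverse process we use here that $G$ does not depend on the number of stations at the root.

Given the environment, the activation of $v$ and the survival of the process started from $v$ depend on disjoint sets of radii. Together they imply survival. So if the environment in the subtree of $v$ belongs to $G$, then the whole environment does. We conclude that
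\[
\pr(G\mid\mathcal F_n)\ge\pr(G)\qquad\text{whenever level $n$ contains an accessible vertex.}
\]
In an admissible environment this happens for infinitely many $n$. By L\'evy's $0$--$1$ law, $\pr(G\mid\mathcal F_n)$ converges almost surely to the indicator of $G$. Hence almost every admissible environment belongs to $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:exponent}]
Here the constants may also depend on $\sigma$. Use the infinite horizon, and let $\bar a(j)$ and $\bar x$ be the averages of $a_o(j)$ and $x_o$ over the tree. By Lemma~\ref{lem:profile}, $\bar x\asymp\bar\theta$ and $\bar a(j)\le C\min(1,\lambda^j\bar\theta)$.

Let $Z_j:=|T_j|$. Since $\operatorname{Var}(Z_j)\le m^{2j}\sigma/(m^2-m)$ and $m>\lambda$, the Paley--Zygmund inequality gives $\pr(Z_j\ge\lambda^j/2)\ge c$. Therefore
\[
\bar a(j)\ge1-\E\big[(1-\bar\theta)^{Z_j}\big]\ge c\min(1,\lambda^j\bar\theta).
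\]
Averaging the equality in Lemma~\ref{lem:Y} over the tree, we obtain
\[
(m-\lambda)\bar x=\E\big[Z_1\bar a(Y)-1+(1-\bar a(Y))^{Z_1}\big].
\]
For $k\in\N$ and $a\in[0,1]$ we have $(k-1)a^2\le ka-1+(1-a)^k\le k^2a^2$. Since $Z_1$ and $Y$ are independent, Lemma~\ref{lem:Delta} yields
\[
(m-\lambda)\bar\theta\asymp\E[\bar a(Y)^2]\asymp\E\big[\min(1,\bar\theta^2\lambda^{2Y})\big]\asymp\bar\theta\,g(\bar\theta).
\]
By Theorem~\ref{th:GW} we have $\bar\theta>0$, and the result follows.
\end{proof}

\end{document}
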